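\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\bd}{\mathrm b}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\be}{\mathbf e}
\newcommand{\av}[1]{\langle #1\rangle_Q}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Traces of Weighted Sobolev Spaces on Unbounded Lipschitz Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the boundary values of the Sobolev spaces of order $k\geq1$ and exponent $1<p<\infty$ with weight $e^{-\vp}$ on uniformly Lipschitz domains. The weights include the Gaussians, and the angle between $\nabla\vp$ and the boundary is unrestricted. We then show that the angle condition in the trace theorem of Harrington and Raich is necessary and sufficient for their Besov space description, and that one half of it characterizes the smooth extension domains.
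\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

The purpose of this article is to describe the traces of weighted Sobolev functions on an unbounded domain $\Omega\subset\R^n$ when the weight $e^{-\vp}$ varies too rapidly to be locally doubling. Harrington and Raich \cite{HR14} proved that the trace space of order $k$ is a weighted Besov space of order $k-\frac12$. Their theorem is for $p=2$, a uniformly $C^{k+1}$ boundary, and weights with $|\nabla\vp|\to\infty$ and $|\nabla^2\vp|\leq C(1+|\nabla\vp|)$. It also requires that $\nabla\vp$ stay away from the normal direction at infinity. A condition of this kind reappears, under the name asymptotic non-radiality, in their later work on $\bar\p$ \cite{HR18}.

We remove the angle condition, allow every $1<p<\infty$ and every uniformly Lipschitz boundary, and let $|\nabla^2\vp|$ be as large as a small multiple of $|\nabla\vp|^2/\log|\nabla\vp|$. The logarithm cannot be omitted. In this generality the trace space is no longer the Besov space, and it depends on the side from which the trace is taken. The reason is visible for $\vp=ax_n$ on $\{x_n>0\}$. There the least value of $\int(|\nabla u|^2+|u|^2)e^{-\vp}$ among functions with trace $f$ is
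\[
\int_{\R^{n-1}}\Big(\sqrt{1+|\xi|^2+a^2/4}-a/2\Big)|\hat f(\xi)|^2\,d\xi .
\]
For large $|a|$ the multiplier is comparable to $|a|+|\xi|$ if the weight grows into the domain, and to $(1+|\xi|^2)/(a+|\xi|)$ if it decays. Our trace norm combines these two behaviors. It consists of a Gagliardo integral cut off at distance $1/|\nabla\vp|$ and a potential that is large exactly where the weight grows into $\Omega$.

The general trace theory for weights depending on all variables is due to Tyulenev, for $p>1$ on hyperplanes \cite{Tyu14} and recently for $p=1$ on Ahlfors regular sets \cite{Tyu26}. It concerns the local Muckenhoupt classes of \cite{Ryc01}, which do not contain $e^{\pm|x|^2}$. For Gaussian measure, Feo and Posteraro \cite{FP} proved logarithmic trace inequalities. Celada and Lunardi \cite{CL14} identified the first order trace space of a half-space with an interpolation space, and remarked that they knew no description of it by double integrals even in finite dimensions. Corollary \ref{cor:gauss} gives one. Gaussian extension problems in infinite dimensions are studied in \cite{BPS,WZZ26}; our constants depend on $n$ and say nothing about that setting. Nguyen and Van Schaftingen \cite{NVS} characterized traces for magnetic derivatives $\nabla+iA$, which are the unitary counterpart of the derivatives $\nabla-\nabla\vp$ in \cite{HR14}.

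Several of our tools are borrowed. Whitney arrays and extension by averaged Taylor polynomials come from \cite{JW84,MMS10}. The scale $1/|\nabla\vp|$ is that of the admissible balls of Gaussian harmonic analysis \cite{MM07}, and coverings by balls of slowly varying radius are in \cite[\S1.4]{Hor83}. Global estimates of $|\nabla\vp|\,u$ by derivatives of $u$ are well known \cite{GH10,HR14,MPRS05}, and Hardy inequalities with boundary terms for increasing and decreasing weights appear in \cite{OFMR26}. What we add is the following. Near each boundary point, a Lipschitz chart can be tilted so that the weight is exponentially monotone along its axis. Where the weight decays we extend without cutting off, and we then glue the local extensions by a Hardy inequality on balls of radius comparable to $\log|\nabla\vp|/|\nabla\vp|$.

\section{Preliminaries}

Throughout, $n\geq2$, $k\geq1$, $1<p<\infty$, and $\Omega\subset\R^n$ is open with nonempty boundary $M=\bd\Omega$ and surface measure $d\sigma$. The function $\vp\in C^2(\R^n)$ is real, and $w=e^{-\vp}$. We write $a\sim b$ if $a/b$ is bounded above and below by positive constants. References to \cite{HR14} use the numbering of the arXiv version.

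\subsection{Hypotheses on $\Omega$ and $\vp$}
We use two levels of boundary regularity.
\begin{itemize}
\item[(L)] There are $L\geq1$, $r_0>0$ and a Borel field $N$ of unit vectors on $M$ with the following property. For each $z\in M$, in orthonormal coordinates $(x',x_n)$ centered at $z$ whose last axis points along $-N(z)$,
\[
\Omega\cap B(z,r_0)=\{x_n>h(x')\}\cap B(z,r_0)
\]
for some $L$-Lipschitz function $h:\R^{n-1}\to\R$.
\item[(S$_m$)] ($m\geq2$) Hypothesis (L) holds with $N=\nu$, the outward unit normal, and the derivatives of $h$ of orders $1,\dots,m$ are bounded in $L^\infty$ uniformly in $z$.
\end{itemize}
Thus (L) says that $\Omega$ is uniformly Lipschitz, and (S$_m$) that it is uniformly $C^{m-1,1}$. With the convention $\sup\emptyset=0$, put
\[
\beta(\vp)=\lim_{s\to\infty}\ \sup\Big\{\frac{|\nabla^2\vp(x)|\,\log|\nabla\vp(x)|}{|\nabla\vp(x)|^2}:x\in\R^n,\ |\nabla\vp(x)|\geq s\Big\},
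\]
where $|\nabla^2\vp|$ is the operator norm. We have $\beta(\vp)=0$ if $\vp$ has bounded gradient or bounded Hessian, and also for $\pm(1+|x|^2)^a$ and $\pm e^{|x|^2}$. Under (S$_2$) we also set
\[
a_\pm=\lim_{s\to\infty}\ \sup\Big\{\pm\frac{\p_\nu\vp(x)}{|\nabla\vp(x)|}:x\in M,\ |\nabla\vp(x)|\geq s\Big\}.
\]
The hypotheses (HI)--(HV) of \cite{HR14} imply (S$_m$), $\beta(\vp)=0$ and $|\nabla\vp|\to\infty$. In their presence, the angle condition (HVI) of \cite{HR14} reads $\max\{a_+,a_-\}<1$.

\subsection{Weighted Sobolev spaces}
We keep the notation of \cite{HR14}. Let $D_j=\p/\p x_j$ and $X_j=e^{\vp}D_je^{-\vp}$. For $Y=D$ or $X$, the space $W^{k,p}(\Omega,\vp;Y)$ is defined by the norm
\[
\|u\|^p=\sum_{|\alpha|\leq k}\int_\Omega|Y^\alpha u|^pw\,dx,
\]
and $W^{k,p}_0(\Omega,\vp;Y)$ is the closure of $C_c^\infty(\Omega)$. The map
\begin{equation}\label{eq:conj}
u\mapsto e^{-\vp}u,\qquad W^{k,p}(\Omega,\vp;X)\to W^{k,p}\big(\Omega,(1-p)\vp;D\big),
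\end{equation}
is a surjective isometry, and $\beta((1-p)\vp)=\beta(\vp)/(p-1)$. It is therefore enough to work with $D$, and we abbreviate the norm of $W^{k,p}(G,\vp;D)$ to $\|u\|_{k,G}$.

Since $w$ is continuous and positive, traces are defined locally by the unweighted theory. We put $\Tr_ku=(\Tr D^\alpha u)_{|\alpha|\leq k-1}$.

\subsection{Weighted spaces on $\bd\Omega$}
For a large constant $\Lambda$, let
\[
\lambda(x)=\max\{\Lambda,|\nabla\vp(x)|\},\qquad M_\pm=\{x\in M:\pm N(x)\cdot\nabla\vp(x)\geq0\}.
\]
For a function $f$ on $M$ and a Borel set $E\subset M$, define
\[
[f]^p=\int_M\int_{M\cap B(x,1/\lambda(x))}\frac{|f(x)-f(y)|^p}{|x-y|^{n+p-2}}\,d\sigma(y)\,w(x)\,d\sigma(x),
\qquad V_j=\lambda^{-1}+\lambda^{jp-1}\mathbf 1_E .
\]

\begin{defn}
A family $f=(f_\alpha)_{|\alpha|\leq k-1}$ in $L^p_{\rm loc}(M)$ is a \emph{Whitney array} if, for $|\alpha|\leq k-2$, we have $f_\alpha\in W^{1,p}_{\rm loc}(M)$ and $df_\alpha=\sum_{l=1}^nf_{\alpha+e_l}\,dx_l$ on $M$. The space $\cA^k(E)$ consists of the Whitney arrays for which
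\begin{equation}\label{eq:Anorm}
\|f\|_{\cA^k(E)}^p=\sum_{|\alpha|=k-1}[f_\alpha]^p+\sum_{|\alpha|\leq k-1}\int_MV_{k-|\alpha|}|f_\alpha|^pw\,d\sigma<\infty .
\end{equation}
\end{defn}

On a smooth boundary we use the tangential fields $Z_i=D_i-\nu_i\p_\nu$, $1\leq i\leq n$, and $T_i=e^\vp Z_ie^{-\vp}$. For a word $I=(i_1,\dots,i_j)$, write $Z^I=Z_{i_1}\cdots Z_{i_j}$ and $|I|=j$.

\begin{defn}
Let $\cB^1(E)=\cA^1(E)$. If $m\geq2$ and (S$_m$) holds, $\cB^m(E)$ consists of the $f\in W^{m-1,p}_{\rm loc}(M)$ for which
\[
\|f\|_{\cB^m(E)}^p=\sum_{|I|=m-1}[Z^If]^p+\sum_{|I|\leq m-1}\int_MV_{m-|I|}|Z^If|^pw\,d\sigma<\infty .
\]
\end{defn}

Finally, $W^{k,p}(M,\vp;Z)$ is normed by $\sum_{|I|\leq k}\|Z^If\|_{L^p(M,w)}$. The Besov space of \cite{HR14} is the real interpolation space
\[
B^{k-1/p;p,p}(M,\vp;Z)=\big(L^p(M,w),W^{k,p}(M,\vp;Z)\big)_{1-\frac1{kp},\,p}.
\]
The same definitions are made with $T$ in place of $Z$.

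\section{Main Results}

\subsection{Trace theorems}
Our principal result is proved in Section \ref{sec:main}.

\begin{thm}\label{thm:main}
There is $\epsilon_0=\epsilon_0(k,p,L)>0$ such that the following holds whenever $\Omega$ satisfies \emph{(L)}, $\beta(\vp)<\epsilon_0$, and $\Lambda$ is sufficiently large.
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item $\Tr_k$ maps $W^{k,p}(\Omega,\vp;D)$ boundedly onto $\cA^k(M_+)$, with kernel $W^{k,p}_0(\Omega,\vp;D)$.
\item $\Tr_k$ maps $W^{k,p}(\R^n,\vp;D)$ boundedly onto $\cA^k(M)$.
\end{enumerate}
Both maps have bounded linear right inverses. Given $\varepsilon>0$, these can be chosen to produce functions supported in $\{\dist(\cdot,M)<\varepsilon\}$.
\end{thm}

In particular, these spaces do not depend on the admissible choice of $N$ and $\Lambda$. For $k=1$ the theorem describes the trace of $u$ itself on any uniformly Lipschitz boundary. For $k\geq2$ we obtain such a description in Section \ref{sec:normal}, with more regularity. We write $\p_\nu^ju=\sum_{|\alpha|=j}\frac{j!}{\alpha!}\nu^\alpha\Tr D^\alpha u$.

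\begin{thm}\label{thm:normal}
Let $k\geq2$, and add \emph{(S$_k$)} to the hypotheses of Theorem \ref{thm:main}. Then
\[
u\mapsto(\Tr u,\p_\nu u,\dots,\p_\nu^{k-1}u)
\]
maps $W^{k,p}(\Omega,\vp;D)$ boundedly onto $\prod_{j=0}^{k-1}\cB^{k-j}(M_+)$, and $W^{k,p}(\R^n,\vp;D)$ boundedly onto $\prod_{j=0}^{k-1}\cB^{k-j}(M)$. Both maps have bounded linear right inverses.
\end{thm}

\begin{rem}
By \eqref{eq:conj}, both theorems apply to $W^{k,p}(\Omega,\vp;X)$, with $M_-$ replacing $M_+$. For instance, the trace space of $W^{k,2}(\Omega,\vp;X)$ has squared norm
\begin{multline*}
\sum_{|I|=k-1}\iint_{|x-y|<1/\lambda(x)}\frac{|T^If(x)-e^{\vp(x)-\vp(y)}T^If(y)|^2}{|x-y|^n}\,w(x)\,d\sigma(y)\,d\sigma(x)\\
+\sum_{|I|\leq k-1}\int_M\big(\lambda^{-1}+\lambda^{2(k-|I|)-1}\mathbf 1_{M_-}\big)|T^If|^2w\,d\sigma .
\end{multline*}
\end{rem}

\subsection{Besov spaces and extension operators}
In Section \ref{sec:besov} we determine exactly when the conclusions of \cite[Theorems 2.1 and 2.6]{HR14} hold.

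\begin{thm}\label{thm:besov}
Assume \emph{(S$_m$)} with $m=\max\{k,2\}$, and $\beta(\vp)=0$. Let $B=B^{k-1/p;p,p}(M,\vp;Z)$.
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item The following are equivalent:
\begin{itemize}
\item[(i)] $a_-<1$;
\item[(ii)] there is a bounded linear extension operator $W^{k,p}(\Omega,\vp;D)\to W^{k,p}(\R^n,\vp;D)$;
\item[(iii)] every element of $W^{k,p}(\Omega,\vp;D)$ has an extension in $W^{k,p}(\R^n,\vp;D)$;
\item[(iv)] $\Tr W^{k,p}(\Omega,\vp;D)\subset B$.
\end{itemize}
\item Each of the identities $\Tr W^{k,p}(\Omega,\vp;D)=B$ and $\Tr W^{k,p}(\R^n,\vp;D)=B$ holds if and only if $\max\{a_+,a_-\}<1$.
\end{enumerate}
The same statements hold with $X,T$ in place of $D,Z$ and with $a_+$ and $a_-$ interchanged.
\end{thm}

For example, remove from $\R^n$ the closed unit balls centered at the points of $4\mathbb Z^n$, and let $\vp=t|x|^2$ with $t\neq0$. Then $a_+=a_-=1$. Theorems \ref{thm:main} and \ref{thm:normal} give the trace spaces. They are not Besov spaces of the above kind, and there is no extension operator.

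Taking $\Omega=\R^d\times(0,\infty)$ and $\vp=|x|^2/2$, we have $\p_\nu\vp=0$ on $M$. Theorems \ref{thm:main} and \ref{thm:besov} then give the following.

\begin{cor}\label{cor:gauss}
Let $\gamma$ be the standard Gaussian measure on $\R^d$, and let $\lambda=\max\{\Lambda,|x|\}$ with $\Lambda$ large. The $p$-th power of the norm of $(L^p(\gamma),W^{1,p}(\gamma))_{1-1/p,p}$ is equivalent to
\[
\iint_{|x-y|<1/\lambda(x)}\frac{|f(x)-f(y)|^p}{|x-y|^{d+p-1}}\,dy\,d\gamma(x)+\int\lambda^{p-1}|f|^p\,d\gamma .
\]
\end{cor}

\subsection{Sharpness of the hypothesis on $\vp$}
Section \ref{sec:example} shows that $\beta(\vp)<\epsilon_0$ cannot be relaxed to $\beta(\vp)<\infty$. A fortiori, the condition $|\nabla^2\vp|=o(|\nabla\vp|^2)$ is not sufficient.

\begin{thm}\label{thm:example}
Let $\Omega=\{x_n>0\}$ and $N=\nu$. For all $n,k,p$ there is $\vp\in C^\infty(\R^n)$ with $\beta(\vp)<\infty$ such that, for every $\Lambda$, the trace does not map $W^{k,p}(\Omega,\vp;D)$ into $\cB^k(M_+)$.
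\end{thm}

\section{Facts about the weight}\label{sec:facts}

Assume (L), and fix the constants
\[
\theta=\tfrac12\arctan(1/L),\qquad\kappa=\sin\theta,\qquad K=\frac{8kp}\kappa,\qquad A=\frac{60}\kappa,\qquad\epsilon_0=\frac\kappa{100AK}.
\]
Suppose $\beta(\vp)<\epsilon_0$. Take $\Lambda\geq e^2$ so large that $AK\log\Lambda/\Lambda\leq\min\{1,r_0\}$ and that $|\nabla^2\vp|\leq\epsilon_0\lambda^2/\log\lambda$ wherever $|\nabla\vp|\geq\Lambda$. Set
\[
R(x)=K\,\frac{\log\lambda(x)}{\lambda(x)},\qquad\text{so that}\qquad\frac{16}{\kappa\lambda}\leq R\leq\frac{\min\{1,r_0\}}A .
\]
We call $z$ \emph{steep} if $|\nabla\vp(z)|\geq4\Lambda$. From now on, constants may depend on $n,k,p,\Lambda$ and the constants in the hypotheses, but not on the point or ball under consideration.

\subsection{Slow variation and coverings}

\begin{lem}\label{lem:slow}
The functions $R$ and $1/\lambda$ are $K\epsilon_0$-Lipschitz. For $x,y\in B(z,AR(z))$,
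\[
|R(x)-R(z)|\leq\frac{R(z)}{100},\qquad\frac12\leq\frac{\lambda(x)}{\lambda(z)}\leq2,\qquad w(x)\leq e^{2\lambda(z)|x-y|}w(y).
\]
If $z$ is steep, then also $|\nabla\vp(x)-\nabla\vp(z)|\leq\kappa\lambda(z)/25$.
\end{lem}

\begin{proof}
We have $|\nabla\lambda|\leq\epsilon_0\lambda^2/\log\lambda$ a.e. This gives the Lipschitz bounds and the first inequality. The second follows because $|d\log R/d\log\lambda|=1-1/\log\lambda\geq\frac12$, and the third follows from the second. If $z$ is steep, then $\lambda\geq2\Lambda$ on the ball. Hence $|\nabla^2\vp|\leq\epsilon_0K\lambda/R\leq4\epsilon_0K\lambda(z)/R(z)$ there, and we integrate along a radius.
\end{proof}

Let $S=\R^n$ or $M$, and let $r=R$ or $1/\lambda$. Choose a maximal disjoint family of balls $B(z_i,r(z_i)/8)$ with $z_i\in S$, and put $B_i=B(z_i,r(z_i))$. By maximality and the Lipschitz bound, the balls $\frac12B_i$ cover $S$. Since $r\sim r(z_i)$ on $AB_i$, a volume count shows that the balls $AB_i$ have bounded overlap. There is consequently a partition of unity $\{\chi_i\}$ on $S$ with $\chi_i$ supported in $B_i$ and $|\nabla^j\chi_i|\leq C_jr(z_i)^{-j}$. We call this the \emph{cover of $S$ at scale $r$}, and write $\lambda_i=\lambda(z_i)$, $R_i=R(z_i)$.

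\subsection{Tilted charts}
A \emph{chart} at $z\in M$ with axis $\be$ is an orthonormal coordinate system centered at $z$, with last basis vector $\be$, in which $\Omega$ agrees on $B(z,r_0)$ with $\{x_n>h(x')\}$ for a $\cot\theta$-Lipschitz function $h$. In a chart, $y'\mapsto(y',h(y'))$ is $\kappa^{-1}$-Lipschitz. By (L), there is always a chart with axis $-N(z)$.

\begin{lem}\label{lem:tilt}
If $z\in M_\pm$ is steep, there is a chart at $z$ whose axis satisfies
\[
\pm\,\be\cdot\nabla\vp\leq-\kappa\lambda(z)/2\quad\text{on }B(z,AR(z)).
\]
\end{lem}

\begin{proof}
The angle between $-N(z)$ and $\mp\nabla\vp(z)$ is at most $\pi/2$. Rotate the first vector toward the second through the angle $\theta$, stopping earlier if they become parallel, and call the result $\be$. Then $\mp\be\cdot\nabla\vp(z)\geq\kappa\lambda(z)$, and Lemma \ref{lem:slow} gives the inequality.

The region above the graph in (L) is stable under adding vectors within angle $2\theta$ of $-N(z)$, hence under adding vectors within angle $\theta$ of $\be$. It is therefore the region above the graph of a $\cot\theta$-Lipschitz function on $\be^\perp$.
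\end{proof}

\subsection{Hardy inequalities}
The next lemma is the reason for the logarithm in $R$.

\begin{lem}\label{lem:hardy1}
Write $\lambda=\lambda(z)$ and $R=R(z)$. Let $1\leq m\leq k$, $v\in W^{m,p}(0,R)$, and $\psi'\leq-\kappa\lambda/2$ on $[0,R]$. Then
\[
\lambda^{mp-1}|v(0)|^pe^{-\psi(0)}\leq C\sum_{j=0}^m\int_0^R|v^{(j)}(t)|^pe^{-\psi(t)}e^{-\kappa\lambda t/4}\,dt .
\]
\end{lem}

\begin{proof}
Let $\zeta$ be smooth, equal to $1$ on $[0,\frac12]$ and to $0$ near $1$. Taylor's formula for $\zeta(t/R)v(t)$ and the bound $R\leq1$ give
\[
|v(0)|\leq C\int_0^Rt^{m-1}|v^{(m)}|\,dt+\frac CR\sum_{j<m}\int_{R/2}^R|v^{(j)}|\,dt .
\]
By H\"older's inequality, the $p$-th power of the first term is at most $C\lambda^{1-mp}\int_0^R|v^{(m)}|^pe^{\kappa\lambda t/4}dt$. That of the second is at most $CR^{-1}e^{-\kappa\lambda R/8}\sum_j\int_0^R|v^{(j)}|^pe^{\kappa\lambda t/4}dt$, and $R^{-1}e^{-\kappa\lambda R/8}\leq\lambda^{1-kp}$. To finish, use $e^{-\psi(0)}\leq e^{-\psi(t)}e^{-\kappa\lambda t/2}$.
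\end{proof}

\begin{cor}\label{cor:hardy}
For $z\in\R^n$, $B=B(z,R(z))$ and $v\in W^{k,p}(2B)$,
\[
\sum_{j=0}^k\lambda(z)^{(k-j)p}\int_B|\nabla^jv|^pw\,dx\leq C\|v\|_{k,2B}^p .
\]
\end{cor}

\begin{proof}
If $z$ is not steep, then $\lambda(z)\leq4\Lambda$ and the estimate is trivial. Otherwise let $\be=-\nabla\vp(z)/|\nabla\vp(z)|$. For $|\alpha|<k$ and a.e.\ $x\in B$, apply Lemma \ref{lem:hardy1} to $t\mapsto D^\alpha v(x+t\be)$, with $\psi(t)=\vp(x+t\be)$ and $m=k-|\alpha|$. Integrate over $x\in B$. The integral of $e^{-\kappa\lambda(z)t/4}$ supplies the remaining factor $\lambda(z)^{-1}$.
\end{proof}

\section{Traces on Lipschitz boundaries -- the proof of Theorem \ref{thm:main}}\label{sec:main}

We use the following facts from the unweighted theory \cite{Gag57,Leo17}. In a chart, let $C_r=\{|x'|<r,\ 0<x_n-h(x')<r\}$. For $u\in W^{1,p}(C_r)$, the trace $F(x')$ is the limit of $u(x',h(x')+t)$ as $t\downarrow0$, for a.e.\ $x'$. Gagliardo's theorem, after flattening, scaling and an application of Poincar\'e's inequality, gives
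\begin{equation}\label{eq:gag}
\begin{split}
r\int_{|x'|<r}|F|^p\,dx'&\leq C\int_{C_r}\big(|u|^p+r^p|\nabla u|^p\big)\,dx,\\
\iint_{|x'|,|y'|<r}\frac{|F(x')-F(y')|^p}{|x'-y'|^{n+p-2}}\,dx'dy'&\leq C\int_{C_r}|\nabla u|^p\,dx .
\end{split}
\end{equation}
Moreover, $W^{k,p}$ functions on the two sides of a Lipschitz graph combine to a $W^{k,p}$ function if and only if their traces $\Tr_k$ agree.

\subsection{The trace inequality}\label{sec:nec}
Let $u\in W^{k,p}(\Omega,\vp;D)$ and $f=\Tr_ku$. Local approximation by smooth functions shows that $f$ is a Whitney array.

Take the cover $\{B_l\}$ of $M$ at scale $1/\lambda$. If $x\in B_l$ and $|x-y|<1/\lambda(x)$, then $y\in3B_l$. In a chart at $z_l$, the cylinder $C_{3/\lambda_l}$ lies in $\Omega\cap(6/\kappa)B_l$, where $w\sim w(z_l)$ and $\lambda\sim\lambda_l$. Apply \eqref{eq:gag} to $D^\alpha u$, multiply by $w(z_l)$, and sum over $l$. For $|\alpha|\leq k-1$ we get
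\begin{equation}\label{eq:weak}
[f_\alpha]^p+\int_M\lambda^{-1}|f_\alpha|^pw\,d\sigma\leq C\|u\|_{k,\Omega}^p .
\end{equation}

It remains to bound $\int_{M_+}\lambda^{(k-|\alpha|)p-1}|f_\alpha|^pw\,d\sigma$. The points that are not steep are covered by \eqref{eq:weak}. Let $\{B_i\}$ now be the cover of $\R^n$ at scale $R$, and suppose $B_i$ contains a steep point $z\in M_+$. Use the chart of Lemma \ref{lem:tilt}. For $x\in M\cap B_i$, the segment $x+(0,R(z)]\be$ lies in $\Omega\cap3B_i$, and $\be\cdot\nabla\vp\leq-\kappa\lambda(z)/2$ on it. Apply Lemma \ref{lem:hardy1} to $D^\alpha u$ on these segments, with $m=k-|\alpha|$, and integrate in $x'$. This gives
\[
\int_{M\cap B_i}\lambda^{(k-|\alpha|)p-1}|f_\alpha|^pw\,d\sigma\leq C\|u\|^p_{k,\Omega\cap3B_i}.
\]
Summing over these $i$ proves $\|f\|_{\cA^k(M_+)}\leq C\|u\|_{k,\Omega}$.

\subsection{Local extensions}
We keep the cover $\{B_i\}$ of $\R^n$ at scale $R$. Put $B_i^*=(20/\kappa)B_i$ and $\mathcal I=\{i:2B_i\cap M\neq\emptyset\}$. For $f\in\cA^k(M_+)$, let $\|f\|_i^p$ be the right side of \eqref{eq:Anorm} with $E=M_+$ and with every outer integral restricted to $M\cap B_i^*$. By bounded overlap, $\sum_i\|f\|_i^p\leq C\|f\|^p_{\cA^k(M_+)}$.

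\begin{prop}\label{prop:local}
For $i\in\mathcal I$ there is a function $u_i$ on $\Omega\cap5B_i$, depending linearly on $f$, such that $\Tr_ku_i=f$ on $M\cap5B_i$ and $\|u_i\|_{k,\Omega\cap5B_i}\leq C\|f\|_i$.
\end{prop}

\begin{proof}
We first choose a chart.

\emph{Case 1: $B_i^*$ contains a steep point $z\in M\setminus M_+$.} Take the chart at $z$ given by Lemma \ref{lem:tilt} with the lower sign.

\emph{Case 2: there is no such point.} Take a chart at any $z\in M\cap2B_i$. Every point of $M\cap B_i^*$ lies in $M_+$ or has $\lambda\leq4\Lambda$, so
\begin{equation}\label{eq:case2}
V_j\geq c\lambda_i^{jp-1}\quad\text{on }M\cap B_i^*,\qquad1\leq j\leq k .
\end{equation}

In both cases $B_i^*\subset B(z,AR(z))$, so the chart is valid on $B_i^*$. In Case 1 we have $D_n\vp\geq\kappa\lambda_i/4$ on $B_i^*$. A rotation acts on the components of each order of an array by a constant matrix, preserving the Whitney relations and changing $\|f\|_i$ by a bounded factor. We may thus work in the coordinates of the chart. Write $y=(y',h(y'))$ and $F_\alpha(y')=f_\alpha(y)$. The Whitney relations become
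\begin{equation}\label{eq:compat}
\p_aF_\alpha=F_{\alpha+e_a}+(\p_ah)F_{\alpha+e_n},\qquad a<n,\quad|\alpha|\leq k-2 .
\end{equation}

For $x\in\Omega\cap5B_i$, put
\[
\bar x=(x',h(x')),\quad t=x_n-h(x'),\quad s=s(t)=\tfrac\kappa4\min\{t,1/\lambda_i\},\quad Q=\{y':|y'-x'|<s\}.
\]
The distance from $x$ to the graph is at least $\kappa t$ and at most $7R_i$. For $y'\in Q$ we have $|y-\bar x|<\frac14\min\{t,1/\lambda_i\}$. It follows that $\bar x,y\in B_i^*$, that $w(y)\sim w(\bar x)$, and that
\[
|x-y|\leq2t\leq C(1+\lambda_it)s .
\]
Also $|y-\tilde y|<1/\lambda(y)$ whenever $y',\tilde y'\in Q$.

\emph{The extension.} Let $\Delta$ be the regularized distance to the graph \cite[Ch.~VI, \S2]{Ste70}. It is smooth above the graph, with $\Delta\sim t$ and $|\nabla^j\Delta|\leq C_j\Delta^{1-j}$. For a small constant $c_0$, the function $\tau=c_0\Delta/(1+\lambda_i\Delta)$ satisfies $cs\leq\tau\leq s/2$ and $|\nabla^j\tau|\leq C_j\tau^{1-j}$. Fix $\phi\in C_c^\infty(\{|y'|<1\})$ with integral $1$, and define
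\[
U(x)=\int\tau(x)^{1-n}\phi\Big(\frac{x'-y'}{\tau(x)}\Big)\sum_{|\alpha|\leq k-1}F_\alpha(y')\frac{(x-y)^\alpha}{\alpha!}\,dy' .
\]
This function is smooth. If $f=\Tr_kq$ for a polynomial $q$ of degree less than $k$, then $U=q$.

\emph{Pointwise estimates.} Fix $x$, and let $\av{\cdot}$ denote the mean over $Q$. There is a unique polynomial $q$ of degree less than $k$ for which all the functions $G_\alpha(y')=F_\alpha(y')-D^\alpha q(y)$ have mean zero on $Q$, since the equations for its coefficients are triangular. Set
\[
\omega=\sum_{|\alpha|=k-1}\av{|G_\alpha|}=\sum_{|\alpha|=k-1}\av{|F_\alpha-\av{F_\alpha}|}.
\]
The $G_\alpha$ satisfy \eqref{eq:compat}. Poincar\'e's inequality and descending induction therefore give $\av{|G_\alpha|}\leq Cs^{k-1-|\alpha|}\omega$. Near $x$, the function $U-q$ is given by the formula for $U$ with $G_\alpha$ in place of $F_\alpha$. The derivatives of order $j\leq k$ of the kernel multiplying $G_\alpha$ are supported in $Q$ and bounded by $C(1+\lambda_it)^{k-1}s^{1-n+|\alpha|-j}$. Hence
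\begin{equation}\label{eq:Uq}
|\nabla^j(U-q)(x)|\leq C(1+\lambda_it)^{k-1}s^{k-1-j}\omega,\qquad0\leq j\leq k .
\end{equation}
Next, expand $D^\alpha q(y)$ about $x$ and average over $Q$. Descending induction yields
\begin{equation}\label{eq:q}
|D^\alpha q(x)-\av{F_\alpha}|\leq C\sum_{|\alpha|<|\alpha'|\leq k-1}t^{|\alpha'|-|\alpha|}\av{|F_{\alpha'}|}.
\end{equation}
If $x'$ is a Lebesgue point of every $F_\alpha$, then \eqref{eq:Uq} and \eqref{eq:q} show that
\begin{equation}\label{eq:limit}
D^\alpha U(x)\to F_\alpha(x')\quad\text{as }t\downarrow0,\qquad|\alpha|\leq k-1 .
\end{equation}
They also show that
\begin{align}
|\nabla^kU(x)|&\leq C(1+\lambda_it)^{k-1}s^{-1}\omega,\label{eq:top}\\
|\nabla^jU(x)|&\leq C(1+\lambda_it)^{k-1}\sum_{j\leq|\alpha|\leq k-1}\lambda_i^{j-|\alpha|}\av{|F_\alpha|},\qquad j<k.\label{eq:low}
\end{align}

\emph{Integration.} Let $O=\Omega\cap5B_i$ in Case 1, and let $O=\Omega\cap5B_i\cap\{\lambda_i\Delta\leq2\}$ in Case 2. On $O$ we have
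\[
w(x)\leq Ce^{-\kappa\lambda_it/4}w(\bar x).
\]
In Case 1 this follows from the lower bound on $D_n\vp$. In Case 2 it follows from Lemma \ref{lem:slow}, because $\lambda_it$ is bounded.

By Jensen's inequality,
\[
\omega^p\leq Cs^{2-2n}\sum_{|\alpha|=k-1}\iint_{Q\times Q}|F_\alpha(y')-F_\alpha(\tilde y')|^p\,dy'd\tilde y' .
\]
Fix $t$ and a pair with $|y'-\tilde y'|=d$. The set of $x'$ for which $y',\tilde y'\in Q$ has measure at most $Cs^{n-1}$, and is empty unless $d<2s$. Splitting the following integral at $t=1/\lambda_i$, we find
\[
\int_{\{t>0:\,2s(t)>d\}}(1+\lambda_it)^{(k-1)p}e^{-\kappa\lambda_it/4}s(t)^{1-n-p}\,dt\leq Cd^{2-n-p}.
\]
Thus \eqref{eq:top} and Fubini's theorem give $\int_O|\nabla^kU|^pw\,dx\leq C\|f\|_i^p$. For $j<k$, we integrate \eqref{eq:low} first in $x'$ and then in $t$, and obtain
\begin{equation}\label{eq:lowint}
\int_O|\nabla^jU|^pw\,dx\leq C\sum_{j\leq|\alpha|\leq k-1}\lambda_i^{(j-|\alpha|)p-1}\int_{M\cap B_i^*}|f_\alpha|^pw\,d\sigma .
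\end{equation}

In Case 1, take $u_i=U$. The right side of \eqref{eq:lowint} is at most $C\|f\|_i^p$, since $V_{k-|\alpha|}\geq\lambda^{-1}$.

In Case 2, take $u_i=\zeta(\lambda_i\Delta)U$, where $\zeta$ is smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Derivatives of order $j$ of the cutoff are $O(\lambda_i^j)$. By Leibniz's rule it suffices to bound $\lambda_i^{(k-j)p}$ times \eqref{eq:lowint} by $C\|f\|_i^p$, and this follows from \eqref{eq:case2}.

In both cases, \eqref{eq:limit} shows that $\Tr_ku_i=f$.
\end{proof}

\subsection{Gluing}
Set $u_i=0$ for $i\notin\mathcal I$, and define $u=\sum_i\chi_iu_i$ on $\Omega$. On $\Omega\cap B_j$ we have
\begin{equation}\label{eq:glue}
u=u_j+\sum_i\chi_i(u_i-u_j),
\end{equation}
with a bounded number of nonzero terms. Suppose that $B_i$ meets $B_j$. Then $2B_i\cup2B_j\subset5B_i\cap5B_j$. Choose $l\in\{i,j\}$, taking $l\notin\mathcal I$ if this is possible. Either $2B_l$ misses $M$, or both $u_i$ and $u_j$ have trace $f$ on $M\cap2B_l$. In either event the extension of $u_i-u_j$ by zero belongs to $W^{k,p}(2B_l)$.

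Since $B_i\cap B_j\subset B_l$ and $|\nabla^m\chi_i|\leq C\lambda_l^m$, Corollary \ref{cor:hardy} gives
\[
\|\chi_i(u_i-u_j)\|_{k,\Omega\cap B_j}\leq C\|u_i-u_j\|_{k,\Omega\cap2B_l}\leq C\big(\|f\|_i+\|f\|_j\big).
\]
Raising \eqref{eq:glue} to the power $p$ and summing over $j$, we get $\|u\|_{k,\Omega}\leq C\|f\|_{\cA^k(M_+)}$. Every ball that meets $M$ has its index in $\mathcal I$, so \eqref{eq:glue} also shows that $\Tr_ku=f$. Thus $f\mapsto u$ is a bounded linear right inverse. To control the support, multiply $u$ by a function with bounded derivatives that equals $1$ near $M$ and is supported in the given neighborhood.

If $\Tr_ku=0$, then multiplying by cutoffs $\chi(x/r)$ approximates $u$ by functions with bounded support and vanishing trace. For these the weight plays no role, and they lie in $W^{k,p}_0$ by the classical theory. The reverse inclusion follows from Section \ref{sec:nec}. This proves (a).

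The exterior $\R^n\setminus\overline\Omega$ satisfies (L) with the field $-N$. By (a), its trace space is $\cA^k(M_-)$. Since $\cA^k(M_+)\cap\cA^k(M_-)=\cA^k(M)$, part (b) follows by joining the two one-sided extensions. \qed

\section{Normal derivatives -- the proof of Theorem \ref{thm:normal}}\label{sec:normal}

Let $E$ be $M_+$ or $M$, and write $\cB^m=\cB^m(E)$.

\begin{lem}\label{lem:mult}
Assume \emph{(S$_m$)} with $m=\max\{k,2\}$. For $g\in W^{1,p}_{\rm loc}(M)$,
\begin{equation}\label{eq:grad}
[g]^p\leq C\sum_i\int_M\lambda^{-1}|Z_ig|^pw\,d\sigma .
\end{equation}
For $1\leq j\leq k-1$, the space $\cB^{j+1}$ embeds in $\cB^j$. Multiplication by a function $c$ is bounded on $\cB^j$ if $Z^Ic$ is bounded for all $|I|\leq j$.
\end{lem}

\begin{proof}
On a ball $Q\subset\R^{n-1}$ of radius $r$, the fundamental theorem of calculus gives
\[
\iint_{Q\times Q}\frac{|G(x')-G(y')|^p}{|x'-y'|^{n+p-2}}\,dx'dy'\leq Cr\int_Q|\nabla G|^p\,dx' .
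\]
Summing over the cover at scale $1/\lambda$, as in Section \ref{sec:nec}, proves \eqref{eq:grad}. Hence $\cB^2\subset\cB^1$. If $c$ and the $Z_ic$ are bounded, then for $|x-y|<1/\lambda(x)$,
\[
|(cg)(x)-(cg)(y)|\leq C|g(x)-g(y)|+C|x-y|\,|g(x)|.
\]
Therefore $[cg]^p\leq C[g]^p+C\int_M\lambda^{-1}|g|^pw\,d\sigma$, which is the multiplier statement for $j=1$. Both statements now follow by induction from Leibniz's rule, the inequality $V_j\leq V_{j+1}$, and the identity
\begin{equation}\label{eq:rec}
\|g\|_{\cB^{j+1}}^p=\int_MV_{j+1}|g|^pw\,d\sigma+\sum_i\|Z_ig\|_{\cB^j}^p .\qedhere
\end{equation}
\end{proof}

In particular, polynomials in $\nu$ are multipliers of $\cB^j$ for $j\leq k-1$. To an array $f$ we associate
\[
P_j(x,\xi)=\sum_{|\alpha|=j}f_\alpha(x)\frac{\xi^\alpha}{\alpha!},\qquad g_j(x)=j!\,P_j(x,\nu(x)),\qquad0\leq j\leq k-1 .
\]
By Theorem \ref{thm:main}, it suffices to show that $f\mapsto(g_j)$ is an isomorphism of $\cA^k(E)$ onto $\prod_j\cB^{k-j}$.

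For $f\in\cA^k(E)$ and $|\alpha|\leq k-2$, we have $Z_if_\alpha=f_{\alpha+e_i}-\nu_i\sum_l\nu_lf_{\alpha+e_l}$. Descending induction using \eqref{eq:rec} and Lemma \ref{lem:mult} shows that $\|f\|_{\cA^k(E)}\sim\sum_\alpha\|f_\alpha\|_{\cB^{k-|\alpha|}}$. It follows that the map is bounded.

To invert it, write the Whitney relations as
\begin{equation}\label{eq:Prel}
v\cdot\nabla_\xi P_j(x,\xi)=d_xP_{j-1}(x,\xi)(v),\qquad v\in T_xM,\quad1\leq j\leq k-1 .
\end{equation}
Given $(g_j)$, put $P_0=g_0$. Suppose that $P_0,\dots,P_{j-1}$ have been found, that they satisfy \eqref{eq:Prel}, and that $P_l$ has coefficients in $\cB^{k-l}$. For fixed $x$, the right side of \eqref{eq:Prel} defines a $1$-form in the variable $\xi$ on each hyperplane parallel to $T_xM$.

We claim that this form is closed, for a.e.\ $x$. If $j=1$ it has constant coefficients. If $j\geq2$, parametrize $M$ by $y(y')$ and differentiate the preceding relation $\p_aP_{j-2}=\p_ay\cdot\nabla_\xi P_{j-1}$. This gives
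\[
\p_ay\cdot\nabla_\xi\p_bP_{j-1}=\p_a\p_bP_{j-2}-\p_a\p_by\cdot\nabla_\xi P_{j-1}.
\]
The right side is symmetric in $a$ and $b$, which proves the claim.

Consequently \eqref{eq:Prel} has exactly one homogeneous solution of degree $j$ with $j!\,P_j(x,\nu)=g_j$. Writing $\xi=\xi'+s\nu$ with $\xi'\in T_xM$, it is
\[
P_j(x,\xi)=g_j(x)\frac{s^j}{j!}+\sum_{i=1}^n\xi_i\int_0^1(Z_iP_{j-1})(x,s\nu+t\xi')\,dt,
\]
where $Z_i$ acts only on the coefficients of $P_{j-1}$. The coefficients of $P_j$ are linear combinations of $g_j$ and of the $Z_if_\alpha$ with $|\alpha|=j-1$, multiplied by polynomials in $\nu$. By Lemma \ref{lem:mult} they lie in $\cB^{k-j}$, with the required bound. This completes the induction. \qed

\section{Besov spaces on $M$ -- the proof of Theorem \ref{thm:besov}}\label{sec:besov}

Since $\beta(\vp)=0$, the preceding sections apply with any admissible field $N$ and any larger value of $L$, provided that we increase $\Lambda$. Unless stated otherwise, $M_+$ is defined using $N=\nu$. Let $H$ be the space on $M$ with norm
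\[
\|f\|_H=\sum_{|I|\leq k}\|\lambda^{k-|I|}Z^If\|_{L^p(M,w)}.
\]

\subsection{Three identifications}

\begin{lem}\label{lem:onesided}
If $a_-<1$, then $\cA^k(M_+)=\cA^k(M)$ and $\cB^k(M_+)=\cB^k(M)$.
\end{lem}

\begin{proof}
Fix $a$ with $\max\{a_-,0\}<a<1$. Where $|\nabla\vp|$ exceeds a sufficiently large constant, let $N$ be the unit vector in the direction of $\nu+a\nabla\vp/|\nabla\vp|$. There $N\cdot\nabla\vp\geq0$. Elsewhere let $N=\nu$.

Then $N\cdot\nu\geq(1-a)/2$ everywhere. By (S$_2$), on small balls $M$ is a graph over its tangent plane with uniformly small Lipschitz constant. The cone argument of Lemma \ref{lem:tilt} therefore shows that (L) holds for $N$, with new constants. For this field, $\lambda$ is bounded on $M\setminus M_+$, so Theorem \ref{thm:main} identifies the trace space with $\cA^k(M)$. For the field $\nu$ it identifies the same space with $\cA^k(M_+)$. Taking the component of order zero gives the second identity.
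\end{proof}

\begin{lem}\label{lem:interp}
We have $\cB^k(M)=(L^p(M,w),H)_{1-\frac1{kp},p}$. In particular, $\cB^k(M)\subset B$.
\end{lem}

\begin{proof}
Take the cover of $M$ at scale $1/\lambda$, with radii $r_l=1/\lambda_l$, and at each center the chart given by (S$_m$). Put
\[
(J_lf)(\xi)=(\chi_lf)\big(r_l\xi,h(r_l\xi)\big).
\]
For $s\in\{0,k-\frac1p,k\}$, let $\mathcal S_s$ be the space of sequences $(F_l)$ with
\[
\sum_lw(z_l)\,r_l^{n-1-sp}\|F_l\|^p_{W^{s,p}(\R^{n-1})}<\infty .
\]
We claim that $J=(J_l)$ maps $L^p(M,w)$, $\cB^k(M)$ and $H$ boundedly into $\mathcal S_0$, $\mathcal S_{k-1/p}$ and $\mathcal S_k$, respectively. We also claim that $(F_l)\mapsto\sum_l\tilde\chi_lF_l(y'/r_l)$ is a bounded left inverse in each case. Here $\tilde\chi_l$ is a cutoff at scale $r_l$ that equals $1$ on $B_l$ and is supported in $2B_l$.

Indeed, $w\sim w(z_l)$ and $\lambda\sim1/r_l$ on $4B_l$. In the variable $\xi$, the derivatives of order at most $j$ and the operators $r_l^{|I|}Z^I$ with $|I|\leq j$ are linear combinations of each other. The coefficients are uniformly bounded for $j\leq k$, and uniformly Lipschitz for $j\leq k-1$; the cutoffs have the same bounds. Bounded Lipschitz functions are multipliers of $W^{1-1/p,p}$, and $W^{1,p}\subset W^{1-1/p,p}$. The part of a Gagliardo seminorm coming from pairs at distance at least $c$ in the variable $\xi$ is bounded by the $L^p$ norm. Finally, each term of the $\cB^k(M)$ norm scales by the factor $w(z_l)r_l^{n-kp}$. Both claims now follow from bounded overlap.

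Real interpolation with second index $p$ commutes with $\ell^p$-sums \cite[1.18.1]{Tri78}, and $(L^p,W^{k,p})_{1-1/(kp),p}=W^{k-1/p,p}$ on $\R^{n-1}$ \cite[2.4.2, 2.5.1]{Tri78}. Hence $(\mathcal S_0,\mathcal S_k)_{1-1/(kp),p}=\mathcal S_{k-1/p}$. Interpolating $J$ and its left inverse gives the identity. The inclusion follows from $H\subset W^{k,p}(M,\vp;Z)$.
\end{proof}

\begin{lem}\label{lem:tang}
If $\max\{a_+,a_-\}<1$, then $H=W^{k,p}(M,\vp;Z)$.
\end{lem}

\begin{proof}
After increasing $L$ and $\Lambda$, the tangential part of $\nabla\vp(z)$ has length at least $\kappa\lambda(z)$ at every steep $z\in M$. In the chart at $z$ with axis $-\nu(z)$, put $\tilde\vp(y')=\vp(y',h(y'))$. Since $|\nabla h(y')|\leq C|y'|$, Lemma \ref{lem:slow} gives, for $|y'|\leq2R(z)$,
\[
|\nabla\tilde\vp(y')-\nabla\tilde\vp(0)|\leq\kappa\lambda(z)/25+CR(z)\lambda(z)\leq\kappa\lambda(z)/2,
\]
provided $\Lambda$ is large. So $\tilde\vp$ decreases at a rate of at least $\kappa\lambda(z)/2$ in the direction of $-\nabla\tilde\vp(0)$ on this disc. The proof of Corollary \ref{cor:hardy} therefore applies to $\tilde\vp$ in $\R^{n-1}$. Summing over the cover of $M$ at scale $R$ gives $\|f\|_H\leq C\|f\|_{W^{k,p}(M,\vp;Z)}$; balls whose centers are not steep contribute trivially. The opposite inequality is clear.
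\end{proof}

\subsection{Test functions at radial points}

\begin{lem}\label{lem:bump}
If $a_-=1$, then $\cB^k(M_+)\not\subset B$ and $B\not\subset\cB^k(M)$. If $a_+=1$, then $B\not\subset\cB^k(M_+)$ and $B\not\subset\cB^k(M)$.
\end{lem}

\begin{proof}
Suppose $a_\pm=1$. Choose $z_j\in M$ with $\lambda_j=\lambda(z_j)\to\infty$ and $\nabla\vp(z_j)/\lambda_j\mp\nu(z_j)\to0$. Fix $b\geq1$ and let $r=b/\lambda_j$. On $B(z_j,4r)$ we have $|\nabla^2\vp|\leq C\lambda_j^2/\log\lambda_j$. Therefore, as $j\to\infty$,
\[
\nabla\vp=\pm\lambda_j\nu(z_j)+o(\lambda_j)\ \text{ on }B(z_j,4r),\qquad\nu=\nu(z_j)+o(1)\ \text{ on }M\cap B(z_j,4r).
\]
It follows that the oscillation of $\vp$ on $M\cap B(z_j,4r)$ tends to $0$. For large $j$, this set lies in $M_+$ if the sign is $+$, and is disjoint from $M_+$ if the sign is $-$.

Fix a nonzero $\zeta\in C^\infty_c(\{|y'|<1\})$. Let $f=\zeta(y'/r)$ in the chart at $z_j$, extended by zero, and let $w_j=w(z_j)$. In what follows $j$ is large depending on $b$, and the constants do not depend on $b$ or $j$. We claim that
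\begin{equation}\label{eq:bumpB}
\|f\|_B^p\sim w_jr^{n-kp}.
\end{equation}
The upper bound follows from the multiplicative inequality for interpolation norms, since
\[
\|f\|^p_{L^p(M,w)}\sim w_jr^{n-1},\qquad\|f\|^p_{W^{k,p}(M,\vp;Z)}\leq Cw_jr^{n-1-kp}.
\]
For the lower bound, let $f=f_0+f_1$ be any decomposition. By Poincar\'e's inequality on $\{|y'|<2r\}$, the sum $\|f_0\|_{L^p(M,w)}+r^k\|f_1\|_{W^{k,p}(M,\vp;Z)}$ is at least $cw_j^{1/p}$ times the $L^p$ distance on that disc from $\zeta(y'/r)$ to the polynomials of degree less than $k$. This distance is a positive multiple of $r^{(n-1)/p}$. So Peetre's functional satisfies $\mathsf K(r^k,f)^p\geq cw_jr^{n-1}$. The inequality $\|f\|_B\geq cr^{-(k-1/p)}\mathsf K(r^k,f)$ now proves \eqref{eq:bumpB}.

If the support of $f$ lies in $E$, then
\[
\|f\|^p_{\cB^k(E)}\geq c\lambda_j^{kp-1}w_jr^{n-1}\geq cb^{kp-1}\|f\|_B^p .
\]
If it is disjoint from $E$, then \eqref{eq:grad} gives
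\[
\|f\|^p_{\cB^k(E)}\leq C\lambda_j^{-1}w_jr^{n-1-kp}\leq Cb^{-1}\|f\|_B^p .
\]
Since $b$ is arbitrary, none of the inclusions in the statement can be bounded. All these Banach spaces embed continuously in $L^p_{\rm loc}(M)$, so by the closed graph theorem the inclusions fail.
\end{proof}

\subsection{Proof of Theorem \ref{thm:besov}}
By Theorems \ref{thm:main} and \ref{thm:normal}, the traces from $\Omega$ and from $\R^n$ form the spaces $\cB^k(M_+)$ and $\cB^k(M)$.

If $a_-<1$, Lemma \ref{lem:onesided} shows that $\Tr_k$ maps $W^{k,p}(\Omega,\vp;D)$ boundedly into $\cA^k(M)$. Apply the right inverse from Theorem \ref{thm:main}(b) to $\Tr_ku$, and use the result to continue $u$ outside $\Omega$. This proves that (i) implies (ii). Clearly (ii) implies (iii). Lemma \ref{lem:interp} shows that (iii) implies (iv), and Lemma \ref{lem:bump} shows that (iv) implies (i).

If $\max\{a_+,a_-\}<1$, then Lemmas \ref{lem:onesided}--\ref{lem:tang} give $\cB^k(M_+)=\cB^k(M)=B$. Otherwise both identities in (b) fail, by Lemma \ref{lem:bump}.

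Finally, multiplication by $e^{-\vp}$ carries the spaces defined by $\vp,X,T$ onto those defined by $(1-p)\vp,D,Z$, as in \eqref{eq:conj}. Replacing $\vp$ by $(1-p)\vp$ interchanges $a_+$ and $a_-$. \qed

\section{The logarithm is needed -- the proof of Theorem \ref{thm:example}}\label{sec:example}

Let $y=x_1-x_n$. Define
\[
\mu(y)=3+e^y,\qquad\tau=\frac{kp}3\log\mu,\qquad\vartheta(y)=\int_0^y\frac\mu\tau,\qquad\chi=2\tau(1-\cos\vartheta),
\]
and set $\vp=\mu(y)x_n+\chi(y)$. The function $\tau'$ is positive and bounded, and $\tau''$ is bounded. We have
\[
\chi'=2\mu\sin\vartheta+2\tau'(1-\cos\vartheta),\qquad|\chi'|\leq C\mu,\qquad|\chi''|\leq C\mu^2/\log\mu .
\]
In the linear coordinates $(y,x_2,\dots,x_n)$, the nonzero first derivatives of $\vp$ are $\mu$ and $\mu'x_n+\chi'$. Hence $|\nabla\vp|\sim\mu+|\mu'x_n|$. The nonzero second derivatives are $\mu'$ and $\mu''x_n+\chi''$. Since $\mu''=\mu'\leq\mu$, we get
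\[
|\nabla^2\vp|\leq C\big(|\nabla\vp|+\mu^2/\log\mu\big),
\]
and so $\beta(\vp)<\infty$.

For large $j$, let $\mu_j$ be the value of $\mu$ at the point where $\vartheta=2\pi j$, and let $r_j=\log\mu_j/\mu_j$. On the interval where $|\vartheta-2\pi j|\leq\pi$, we have $\mu\sim\mu_j$ and $\vartheta'\sim1/r_j$. Choose $\zeta\in C_c^\infty(-\pi,\pi)$ equal to $1$ on $[-2\pi/3,2\pi/3]$, and a nonzero $\eta\in C_c^\infty(\R^{n-2})$, with $\eta=1$ if $n=2$. Put
\[
u_j=\zeta(\vartheta(y)-2\pi j)\,\eta(x_2,\dots,x_{n-1}).
\]
The derivatives of the first factor up to order $k$ are $O(\mu_j^k)$. Those of positive order are supported where $\chi\geq3\tau$, that is, where $e^{-\chi}\leq\mu^{-kp}$. Since $\chi\geq0$ and $\int_0^\infty e^{-\mu x_n}dx_n=1/\mu$, it follows that
\[
\|u_j\|_{k,\Omega}^p\leq Cr_j/\mu_j .
\]

On $M$ we have $\p_\nu\vp=\chi'-\mu\geq\mu(2\sin\vartheta-1)$. The set where $\pi/6\leq\vartheta-2\pi j\leq\pi/2$ therefore lies in $M_+$. On this set $\chi\leq2\tau$, so $w\geq\mu^{-2kp/3}$. Hence
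\[
\int_{M_+}\lambda^{kp-1}|u_j|^pw\,d\sigma\geq cr_j\mu_j^{kp/3-1}\geq c\mu_j^{kp/3}\|u_j\|_{k,\Omega}^p .
\]
The $u_j$ have disjoint supports and $\mu_j\to\infty$. A suitable series $\sum_jc_ju_j$ therefore belongs to $W^{k,p}(\Omega,\vp;D)$, while its trace does not belong to $\cB^k(M_+)$. \qed

\end{document}
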